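\documentclass[aip,apl,twocolumn,reprint]{revtex4-1}

\usepackage{amsmath,amssymb,bm}

\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Period multiplication of arbitrary order with exact phase degeneracy in a chain of Kerr resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that one two-photon pump at frequency $n\omega$ can sustain oscillations at $\omega$ for any integer $n\ge2$, with no nonlinearity beyond four-wave mixing. The oscillator consists of at most $2\log_2 n$ modes. In the rotating wave approximation its ground level is spanned by exactly $n$ coherent states, which the pump permutes cyclically. Stable oscillations require a pump amplitude that does not grow with $n$, and the quasienergy gap exceeds a fixed fraction of this amplitude once each mode holds of order $\log\log n$ photons. We also prove that the smallest number of modes for which a quartic Hamiltonian has such a ground level is exactly $\lceil\log_2 n\rceil$. These results extend the period multiplication observed for $n\le5$ by Svensson \textit{et al.}\cite{Svensson2018} to all orders and to exact $n$-component cat states.
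\end{abstract}

\maketitle

Josephson elements provide superconducting resonators with strong three- and four-wave mixing, which can be adjusted and rapidly modulated by a magnetic flux.\cite{Wustmann2019,Frattini2017} These interactions can exceed the damping at the level of a few photons, so the circuits are well suited for studying quantum parametric oscillators. Interactions of higher order are also present, but each further order costs a factor of the zero-point phase fluctuation $\beta$, which is usually small.

An oscillator that responds at one $n$-th of the pump frequency has $n$ equivalent phases. For $n=2$ this degeneracy survives quantization: two opposite coherent states are exact ground states of a resonantly pumped Kerr oscillator.\cite{Cochrane1999,Puri2017} Together with the gap above the doublet, this is the basis of the Kerr-cat qubit.\cite{Grimm2020} Cat states with more components are of interest for correcting photon loss.\cite{Mirrahimi2014}

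Following a proposal by Guo \textit{et al.},\cite{Guo2013} Svensson \textit{et al.}\cite{Svensson2018} observed multiplets with $n=2,3,4,5$ by pumping the $n$-photon term of a SQUID potential. This method has three limitations. The pump coefficient scales as $\beta^{n-2}$, so in the weakly nonlinear regime the required modulation grows at least exponentially with $n$. For $n\ge3$ the empty resonator remains stable. Finally, tunneling in general splits the multiplet.\cite{Zhang2017} Even at the exactly solvable point of the period-tripling Kerr oscillator only two levels coincide, and the third approaches them at large amplitude.\cite{Bruno2026} Later work has demonstrated emission of up to six photons at a time\cite{Menard2022} and has analyzed subharmonics of strongly driven junctions.\cite{Lang2021,Burgelman2022} Exact $n$-fold degeneracy is known for the Hamiltonian $(a^{\dag n}-s^n)(a^n-s^n)$,\cite{Puri2017} but this has order $2n$ and has to be synthesized, for example by multitone driving.\cite{Guo2024}

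In this Letter we remove all three limitations, for every $n$, by distributing the down-conversion over logarithmically many modes. Several ingredients are known. Cascaded down-conversion was proposed for optical division by three and four\cite{Kryuchkyan2000} and realized for classical mechanical division by powers of two.\cite{Qalandar2014} Lebreuilly \textit{et al.}\cite{Lebreuilly2019} matched a three-wave coupling to a Kerr term and a detuning to obtain exact cat states in an array. Related parent Hamiltonians correlate the signs of two-component cats.\cite{Resch2025,Brauer2026} Multimode codes have been defined by polynomial constraints and integer exponent matrices,\cite{Jain2024,Xu2024} and quartic Higgs potentials are known to admit exponentially large cyclic symmetries.\cite{Ivanov2012} Our contributions are a quartic oscillator with an exact cycle of $n$ coherent states, bounds on its gap and pump amplitude that are uniform in $n$, and the exact minimum number of modes.

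%%%%%%%%%%%%%%%%%%%%

The modes $a_1,\dots,a_M$ oscillate near frequencies $m_j\omega$, where the integers $m_j$ form an addition chain,\cite{Knuth}
\begin{equation}\label{chain}
m_1=1,\qquad m_{j+1}=m_j+m_{p(j)},\qquad m_{M+1}=n .
\end{equation}
We call link $j$ a doubling if $p(j)=j$, and an addition otherwise. The usual binary chain uses the first mode in every addition, and to obtain uniform bounds we spread this load. Write $n=2^D+\sum_{i<D}b_i2^i$ with $b_i\in\{0,1\}$. Starting from 1, perform $D$ doublings. For each $b_i=1$, in order of decreasing $i$, add $2^{\lfloor i/2\rfloor}$ at the stage where $\lceil i/2\rceil$ doublings remain. This addition contributes $2^i$ to the final value, so the chain ends at $n$, and $M=D+\sum_i b_i\le2\log_2n$. Examples are given in Table~\ref{tab}.

With $r=\lceil D/2\rceil$, the chain has four properties that we use repeatedly. The first $r$ links are doublings. Every addition has $p(j)\le r<j$. No mode is an addend $p(j)$ in more than two additions. At most two additions occur in a row.

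\begin{table}[b]
\caption{\label{tab}Mode frequencies $m_j$ in units of $\omega$, for a pump at $n\omega$.}
\begin{ruledtabular}
\begin{tabular}{rll}
$n$ & Chain, \Eq{H} & Minimal form, \Eq{minimal}\\ \hline
3 & 1, 2 & 1, 2\\
4 & 1, 2 & 1, 3\\
5 & 1, 2, 4 & 1, 2, 4\\
6 & 1, 2, 3 & 1, 2, 5\\
7 & 1, 2, 3, 6 & 1, 3, 6\\
8 & 1, 2, 4 & 1, 3, 7\\
100 & 1, 2, 4, 8, 12, 24, 48, 50 & 1, 3, 6, 12, 24, 49, 99
\end{tabular}
\end{ruledtabular}
\end{table}

Each link carries a self- or cross-Kerr interaction $K_j>0$. The last link is pumped, and the others have static three-wave couplings $g_j$. In the rotating wave approximation, with $\hbar=1$ and $N_j=a_j^\dag a_j$,
\begin{align}\label{lab}
H_{\rm lab}={}&\sum_{j=1}^M\left(\omega_jN_j+K_ja_j^\dag a_{p(j)}^\dag a_ja_{p(j)}\right)\nonumber\\
&-\sum_{j=1}^{M-1}\left(g_ja_j^\dag a_{p(j)}^\dag a_{j+1}+{\rm H.c.}\right)\nonumber\\
&-\left(\epsilon e^{-in\omega t}a_M^\dag a_{p(M)}^\dag+{\rm H.c.}\right).
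\end{align}
We tune the modes to $\omega_1=\omega$ and $\omega_{j+1}=m_{j+1}\omega+|g_j|^2/K_j$. In the frame where $a_j$ rotates at $m_j\omega$, the Hamiltonian is then, up to a constant, a sum of squares,
\begin{equation}\label{H}
H=\sum_{j=1}^MK_jL_j^\dag L_j,\qquad L_j=a_ja_{p(j)}-\frac{g_j}{K_j}a_{j+1},
\end{equation}
where $g_Ma_{M+1}$ stands for $\epsilon$. Taking all $K_j$ negative only inverts the spectrum. For quantitative statements we use the uniform chain,
\begin{equation}\label{uniform}
K_j=K,\qquad g_j=Ks,\qquad \epsilon=Ks^2 ,
\end{equation}
with $s>0$. Its stiffness is described by the $M\times M$ integer matrix $A$ defined by
\begin{equation}\label{A}
(Av)_j=v_j+v_{p(j)}-v_{j+1},\qquad v_{M+1}=0 ,
\end{equation}
and by the smallest singular value $\sigma$ of $A$.

Our results are as follows. Throughout, $C$ denotes a positive number, possibly different at each occurrence, that is independent of $n$ and of all circuit parameters.

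(A) For any nonzero $g_j$ and $\epsilon$, the ground level of $H$ is spanned by exactly $n$ coherent states. For the uniform chain they are
\begin{equation}\label{states}
\ket{\bm\alpha_q}=\bigotimes_{j=1}^M\ket{s\,e^{2\pi i qm_j/n}},\qquad q=0,\dots,n-1 .
\end{equation}
One pump period takes $q$ to $q-1$ modulo $n$.

(B) For all $n$ one has $\sigma>1/25$, and $\sigma\ge1$ if $n$ is a power of two. For every $\eta\in(0,1)$ there is a number $C_\eta$, independent of $n$, such that the gap $\Delta$ above the ground level of the uniform chain obeys
\begin{equation}\label{gap}
\left|\frac{\Delta}{\sigma^2\epsilon}-1\right|\le\eta\quad\text{whenever}\quad s^2\ge C_\eta\ln(2M).
\end{equation}

(C) Let the amplitude damping rates of the modes lie between $\Gamma_->0$ and $\Gamma_+$. If
\begin{equation}\label{threshold}
\epsilon\ge C\,\Gamma_+^2/\Gamma_- ,
\end{equation}
then the quasiclassical equations of the uniform chain have $n$ asymptotically stable solutions, in which the phase of the mode at $\omega$ differs by multiples of $2\pi/n$. The empty state is linearly unstable.

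(D) If a Hermitian polynomial of degree at most four in $M$ modes has finitely many coherent eigenstates, it has at most $2^M$. For every $n$, the ground level and cycle described in (A) can be realized with degree four and $M=\lceil\log_2n\rceil$.

%%%%%%%%%%%%%%%%%%%%

To derive these results we first check that $H$ is essentially self-adjoint on states with finitely many photons. Since $H\ge0$, it suffices to exclude a normalizable solution of $(H+1)\psi=0$ in the Fock basis. Let $\psi^{(k)}$ be its component with $k$ photons in total. Let $f_k$ equal 1 for $k\le R$, vanish for $k\ge2R$, and be linear in between. Then
\[
\|f\psi\|^2\le-\frac12\sum_{k,l}(f_k-f_l)^2\bra{\psi^{(k)}}H\ket{\psi^{(l)}},
\]
because the right side equals $\bra{f\psi}H+1\ket{f\psi}$. The terms of $H$ that change the total photon number are at most cubic and change it by at most two. The right side is therefore $O(R^{-2}R^{3/2})$, and $R\to\infty$ gives $\psi=0$.

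A zero mode $\psi$ of $H$ is annihilated by every $L_j$. Hence the functional $f\mapsto\bra{\rm vac}f(a)\ket{\psi}$ on polynomials, which determines $\psi$, vanishes on the ideal generated by the $L_j$. Modulo this ideal, \Eq{chain} makes $a_j$ a nonzero multiple of $a_1^{m_j}$, and $a_1^n$ a nonzero constant. Thus $\psi$ is fixed by the $n$ numbers $\bra{\rm vac}a_1^l\ket{\psi}$, $0\le l<n$. Conversely, the $n$ roots of that constant give $n$ distinct coherent zero modes, and these are linearly independent. The evolution over a pump period $T=2\pi/n\omega$ is $\exp(-2\pi i\sum_jm_jN_j/n)\,e^{-iHT}$, up to a phase, and it permutes these states cyclically. This proves (A). In particular, the cat states $\sum_qe^{2\pi ikq/n}\ket{\bm\alpha_q}$ are exact Floquet states of \Eq{lab}.

Uniformity in $n$ rests on the matrix $A$. Its entrywise modulus $|A|$ has row sums at most 3 and column sums at most 5, so both $A$ and $|A|$ have norm at most $\sqrt{15}$. To solve $Av=y$, split the indices into a lower part, $j\le r$, and an upper part, $j>r$. With $u=v_{r+1}$, the lower equations give
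\[
v_j=v'_j+2^{j-r-1}u,\qquad v'_j=\sum_{k=j}^r2^{j-k-1}y_k ,
\]
so that $\|v'\|\le\|y_{\rm low}\|$. The upper equations give
\begin{equation}\label{upper}
v_{\rm up}=G\,(y_{\rm up}-Bv_{\rm low}).
\end{equation}
Here $(Bv)_k$ equals $v_{p(k)}$ for an addition and zero for a doubling, so $\|B\|\le\sqrt2$. The matrix $G$ is triangular, with $G_{jk}=2^{-d}$ for $k\ge j$, where $d$ counts the doublings among links $j,\dots,k$. In any row or column, $d=0$ occurs at most twice and each other value at most three times. Row and column sums of $G$ are thus at most 5, and each row has Euclidean norm at most $\sqrt3$.

The first row of \Eq{upper} reads
\[
(1+\kappa)u=[G(y_{\rm up}-Bv')]_{r+1},
\]
with $\kappa\ge0$ because $G$ and $B$ have nonnegative entries. (If $r=M$, then $u=0$.) Consequently $|u|\le\sqrt3(\|y_{\rm up}\|+\sqrt2\|y_{\rm low}\|)\le3\|y\|$. It follows that $\|v_{\rm low}\|\le(1+\sqrt3)\|y\|$ and $\|v_{\rm up}\|\le5(1+\sqrt2+\sqrt6)\|y\|$, whence $\|v\|<25\|y\|$. In the sum and maximum norms the same three steps give the factors 15, 16 and 165. Therefore
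\begin{equation}\label{inverse}
\sigma>1/25,\qquad \|A^{-1}\|_1,\ \|A^{-1}\|_\infty\le181 .
\end{equation}
For $n=2^M$, $A$ is twice the identity minus a shift, and all three norms of $A^{-1}$ are at most 1.

The states \eqref{states} are well separated. Let $\theta_j\in(-\pi,\pi]$ be the phases of $\bm\alpha_q$. Then $A\theta=2\pi w$ with an integer vector $w$, and different $q$ give different $w$. The distance $d_q=\|\bm\alpha_q-\bm\alpha_0\|$ satisfies $d_q^2\ge4s^2\|\theta\|^2/\pi^2\ge s^2\|w\|^2$. Summing over $w\ne0$ bounds the total overlap for $s\ge1$,
\begin{equation}\label{overlap}
\Lambda\equiv\sum_{q\ne0}e^{-d_q^2/2}\le\left(1+3e^{-s^2/2}\right)^M-1 .
\end{equation}

This yields the upper bound in \Eq{gap}. Take a real unit vector $v$ with $\|Av\|=\sigma$. The normalized state $\sum_iv_i(a_i^\dag-s)\ket{\bm\alpha_0}$ has mean energy $\sigma^2\epsilon$ and is orthogonal to $\ket{\bm\alpha_0}$. Its squared overlap with $\ket{\bm\alpha_q}$ is at most $d_q^2e^{-d_q^2}\le e^{-d_q^2/2}$. The Gram matrix of the states \eqref{states} is at least $1-\Lambda$, so the trial state has weight at most $\Lambda/(1-\Lambda)$ in the ground level. Hence $\Delta\le\sigma^2\epsilon(1-\Lambda)/(1-2\Lambda)$ when $\Lambda<1/2$.

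%%%%%%%%%%%%%%%%%%%%

The lower bound does not follow from an expansion around the minima, since the errors must be controlled as the number of modes grows. We use an identity of Bochner type, an idea familiar from gap estimates for interacting particle systems.\cite{Boudou2006} Set $K=1$, let $\psi$ have finitely many photons, and put $\psi_k=L_k\psi$. Antinormal ordering gives
\[
[L_l,L_k^\dag]=\sum_i\frac{\partial L_l}{\partial a_i}\left(\frac{\partial L_k}{\partial a_i}\right)^{\!\dag}-\nu_k\delta_{kl},
\]
where $\nu_k=2$ for a doubling and $\nu_k=1$ for an addition. Since $H\psi=\sum_kL_k^\dag\psi_k$ and $L_k\psi_l=L_l\psi_k$, we obtain
\begin{equation}\label{bochner}
\|H\psi\|^2\ge Y^2+Z^2-2X^2 .
\end{equation}
Here $X^2=\sum_k\|\psi_k\|^2=\bra{\psi}H\ket{\psi}$, $Y^2=\sum_k\bra{\psi_k}H\ket{\psi_k}$, and $Z^2=\sum_i\|\chi_i\|^2$, with
\begin{equation}\label{chi}
\chi_i=\sum_k\left(\delta_{ik}a_{p(k)}^\dag+\delta_{i,p(k)}a_k^\dag-s\,\delta_{i,k+1}\right)\psi_k .
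\end{equation}
We shall show that $Z$ is at least $s\sigma X$, up to errors controlled by $Y$. This requires estimates of the amplitudes and phases in an arbitrary state $\phi$ with finitely many photons.

Consider the amplitudes first. Fix $0<\gamma\le1/26$. To a list of photon numbers $\bm N$ assign $\tau_j=\frac12\ln(N_j/s^2)$, allowing the value $-\infty$, and put $N_{M+1}=s^2$. Let $\mathcal S_j^+$ be the set of $\bm N$ for which
\begin{equation}\label{sets}
\tau_j\ge\lambda_1,\qquad\tau_{p(j)}\ge\lambda_2,\qquad\tau_{j+1}\le\lambda_3
\end{equation}
for some $\lambda_1,\lambda_2,\lambda_3\in[-1,1]$ with $\lambda_1+\lambda_2-\lambda_3=\gamma$. Define $\mathcal S_j^-$ by reversing the three inequalities and the sign of $\gamma$. On these sets link $j$ is out of balance.

Let $\bm e_j$ be the unit vectors, $\bm e_{M+1}=0$, and $\bm\rho=\bm e_{j+1}-\bm e_j-\bm e_{p(j)}$. In the Fock basis,
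\begin{multline}\label{recursion}
(L_j\phi)(\bm N-\bm e_j-\bm e_{p(j)})\\
=F_+(\bm N)\phi(\bm N)-F_-(\bm N+\bm\rho)\phi(\bm N+\bm\rho),
\end{multline}
where $F_+^2=N_j(N_{p(j)}-\delta_{j,p(j)})$ and $F_-^2=s^2N_{j+1}$. Start in $\mathcal S_j^+$ and take $l_0=\lfloor\gamma s^2/100\rfloor$ steps along $\bm\rho$. Each factor in $F_\pm^2$ differs from the initial photon number by at most $2l_0$, which is less than $0.15\gamma s^2e^{2\lambda}$ for any $\lambda\ge-1$. At each step, therefore,
\begin{align*}
F_+&\ge(1-0.15\gamma)s^2e^{\lambda_1+\lambda_2}\ge s^2/8,\\
F_-&\le(1+0.15\gamma)s^2e^{\lambda_3}\le e^{-\gamma/2}F_+ .
\end{align*}
Solve \Eq{recursion} for $\phi(\bm N)$ and iterate $l_0$ times. Translations of $\bm N$ are injective, so the triangle inequality gives
\begin{equation}\label{link}
\|\phi\|_{\mathcal S_j^+}\le e^{-\gamma l_0/2}\|\phi\|+\frac{8\,\|L_j\phi\|}{s^2(1-e^{-\gamma/2})},
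\end{equation}
where the left side is the norm of $\phi$ restricted to $\mathcal S_j^+$. The same bound holds for $\mathcal S_j^-$, on stepping along $-\bm\rho$ and exchanging the roles of $F_+$ and $F_-$.

Next suppose that $\bm N$ lies in none of these sets. For a doubling, $\tau_{j+1}\le\lambda_3$ then implies $\tau_j<(\lambda_3+\gamma)/2$. For an addition, $\tau_{j+1}\le\lambda_3$ and $\tau_{p(j)}\ge\lambda_2$ imply $\tau_j<\lambda_3-\lambda_2+\gamma$. These rules, and their mirror images under $\tau\to-\tau$, hold while all bounds lie in $[-1,1]$. By this symmetry we may assume $\tau_{r+1}\ge0$. We descend the chain three times.

(i) Descending from $r+1$ gives $\tau_j\ge-\gamma$ for all $j\le r$, hence for all addends.

(ii) Descending from $\tau_{M+1}=0$, each addition now raises an upper bound by $2\gamma$. By induction the bound is $5\gamma$ after a doubling and at most $9\gamma$ after an addition. In particular, all addends obey $\tau_{p(j)}\le5\gamma$.

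(iii) Descending once more, each addition lowers a lower bound by $6\gamma$. The bound is $-13\gamma$ after a doubling and at least $-25\gamma$ after an addition.

Thus $|\tau_j|\le25\gamma$ for every $j$. Let $\Pi$ project onto the Fock states outside this box. Squaring and summing \Eq{link} gives
\[
\|\Pi\phi\|^2\le4Me^{-\gamma l_0}\|\phi\|^2+\frac{C}{\gamma^2s^4}\bra{\phi}H\ket{\phi}.
\]
If $s^2\ge C_\gamma\ln(2M)$ with $C_\gamma$ large enough, the first coefficient is below $\gamma^2$, and
\begin{equation}\label{box}
\|\Pi\phi\|\le C[\phi],\qquad[\phi]^2\equiv\gamma^2\|\phi\|^2+\frac{\bra{\phi}H\ket{\phi}}{\gamma^2s^4}.
\end{equation}
This is the only step of the lower bound in which $M$ enters.

To control the phases, introduce the shifts $E_j=(N_j+1)^{-1/2}a_j$, whose adjoints are isometries. Put $U_k=E_kE_{p(k)}$ and $W_k=E_{k+1}$, with $W_M=1$. Let $P$ project onto the larger box $|\tau_j|\le26\gamma$. For $C_\gamma$ large, a change by two photons cannot lead from the smaller box out of the larger one. Within the larger box, $\sqrt{N_j}$, $\sqrt{N_j+1}$ and $\sqrt{N_j+2}$ differ from $s$ by at most $C\gamma s$. With \Eq{box} this gives $\|(P-1)\phi\|\le C[\phi]$ and
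\begin{align}
\|(Pa_j^\dag-sE_j^\dag)\phi\|&\le Cs[\phi],\label{amp}\\
\|PL_k\phi-s^2(U_k-W_k)\phi\|&\le Cs^2[\phi].\nonumber
\end{align}
As $\|L_k\phi\|\le s^2[\phi]$, we get $\|(U_k-W_k)\phi\|\le C[\phi]$. The operators $U_k$ and $W_k$ act on different modes, so
\[
U_k^\dag W_k^\dag(U_k-W_k)=W_k^\dag U_k^\dag U_k-U_k^\dag W_k^\dag W_k .
\]
Both $1-U_k^\dag U_k$ and $1-W_k^\dag W_k$ project onto states with at most one photon in some mode, and such states lie outside the box. Therefore
\begin{equation}\label{phase}
\|(U_k^\dag-W_k^\dag)\phi\|\le C[\phi].
\end{equation}

Now apply the contraction $E_i^\dag P$ to \Eq{chi}. Equations~\eqref{amp} and \eqref{phase} give
\[
\Big\|E_i^\dag P\chi_i-s\sum_kA_{ki}W_k^\dag\psi_k\Big\|\le Cs\sum_k|A_{ki}|\,[\psi_k].
\]
We take the Euclidean norm over $i$, using $\|W_k^\dag\psi_k\|=\|\psi_k\|$ and $\sum_k[\psi_k]^2=\gamma^2X^2+Y^2/\gamma^2s^4$. The result is
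\[
s(\sigma-C\gamma)X\le Z+CY/\gamma s .
\]
For $C\gamma<\sigma$, the Cauchy--Schwarz inequality and \Eq{bochner} then yield
\begin{equation}\label{final}
\|H\psi\|^2\ge\left[\frac{s^2(\sigma-C\gamma)^2}{1+C/\gamma^2s^2}-2\right]\bra{\psi}H\ket{\psi}.
\end{equation}
By essential self-adjointness this holds on the whole domain of $H$, so the bracket is a lower bound on $\Delta$. Because $\sigma>1/25$, we can choose first $\gamma$ and then $C_\eta$ in terms of $\eta$ alone. This proves (B).

%%%%%%%%%%%%%%%%%%%%

We turn to damped oscillations, which we treat quasiclassically as in Ref.~[\onlinecite{Svensson2018}]. With $a_j=sx_j$ and $x_{M+1}=1$, the equations of motion are
\begin{equation}\label{EOM}
i\dot x=\epsilon J^\dag\ell-i\Gamma x,\qquad\ell_k=x_kx_{p(k)}-x_{k+1},
\end{equation}
where $J_{ki}=\partial\ell_k/\partial x_i$ and $\Gamma$ is the diagonal matrix of damping rates. Put $x=\bm1+y$, with $\bm1=(1,\dots,1)$. Then $J^\dag\ell=A^TAy+\mathcal R(y)$, where each component of $\mathcal R$ has a bounded number of quadratic and cubic terms with bounded coefficients. A stationary state solves
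\[
y=(A^TA)^{-1}\left[i\Gamma(\bm1+y)/\epsilon-\mathcal R(y)\right].
\]
By \Eq{inverse}, the right side is a contraction of a ball $\|y\|_\infty\le C\Gamma_+/\epsilon$ once $\Gamma_+/\epsilon$ is below a number independent of $n$. This gives one solution, and the symmetry $x_j\to e^{2\pi im_j/n}x_j$ gives $n$ distinct ones.

A small deviation $z$ from this solution obeys
\[
i\dot z=\Omega z+\Xi z^*-i\Gamma z,
\]
with $\Omega=\epsilon J^\dag J$ and $\Xi_{il}=\epsilon\sum_k\ell_k\,\partial_i\partial_l\ell_k$. The matrices $J$ and $\Xi$ have a bounded number of entries in each row and column, so $\|J-A\|\le C\Gamma_+/\epsilon$ and $\|\Xi\|\le C\Gamma_+$. Hence $\Omega\ge\sigma^2\epsilon/2$ for small $\Gamma_+/\epsilon$. The matrix $S=2\int_0^\infty e^{-\Omega t}\,\Xi\,e^{-\Omega^*t}dt$ satisfies $\Omega S+S\Omega^*=2\Xi$ and $\|S\|\le C\Gamma_+/\epsilon$. The form $V=z^\dag z+{\rm Re}\,(z^\dag Sz^*)$ is then positive. In its time derivative the terms ${\rm Re}\,(\mp2iz^\dag\Xi z^*)$ cancel, leaving
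\begin{equation}
\dot V\le-\left(2\Gamma_--C\Gamma_+^2/\epsilon\right)\|z\|^2 .
\end{equation}
Condition \eqref{threshold} therefore ensures asymptotic stability.

Near $x=0$, the pumped modes decouple from the rest. Without damping, for even $n>2$ they obey $i\dot x_M=\epsilon(x_M-2x_M^*)$ and grow at the rate $\sqrt3\epsilon$. For $n=2$ the rate is $2\epsilon$. For odd $n$ one has $i\dot x_M=\epsilon(x_M-x_1^*)$ and $i\dot x_1=-\epsilon x_M^*$, with growth rate $\sqrt3\epsilon/2$. These three linear systems do not otherwise depend on $n$, and they remain unstable for small $\Gamma_+/\epsilon$. This proves (C).

A numerical value of the pump can be given when all modes have the same damping rate $\Gamma$ and the couplings are adjusted to it. Let $A^T\mu=\Gamma\bm1$. Keeping the detunings, replace $g_j$ by $Ks(1-i\mu_j/\epsilon)$ and the pump by $\epsilon-i\mu_M$. The classical Hamiltonian divided by $s^2$ gains the term $2\sum_k\mu_k\,{\rm Im}\,(x_kx_{p(k)}x_{k+1}^*)$, and $x=\bm1$ becomes exactly stationary. For $x=\bm1+u+iv$ its quadratic part is
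\begin{align*}
h_2={}&\epsilon\left(\|Au\|^2+\|Av\|^2\right)\\
&+2\sum_k\mu_k(Av)_k(|A|u)_k-2\Gamma\,u\cdot v ,
\end{align*}
and $\dot h_2=-2\Gamma h_2$ along the linearized motion. The form $h_2$ is positive if $\epsilon>\|\mu\|_\infty\|\,|A|\,\|/\sigma+\Gamma/\sigma^2$. For $n=2^M$ we have $\|\mu\|_\infty\le\Gamma$, $\|\,|A|\,\|\le3$ and $\sigma\ge1$, so
\begin{equation}
\epsilon>4\Gamma
\end{equation}
suffices for every $M$. This is about eight times the ordinary period-doubling threshold, $\epsilon=\Gamma/2$.

%%%%%%%%%%%%%%%%%%%%

It remains to determine how few modes are needed. Write a Hermitian polynomial in normal order, $H=\sum_{\bm k}(a^\dag)^{\bm k}h_{\bm k}(a)$, where $\bm k$ is a multi-index. The vectors $(a^\dag)^{\bm k}\ket{\bm\alpha}$ are linearly independent. Hence the amplitudes of the coherent eigenstates form the set $\mathcal Z$ of common zeros of all $h_{\bm k}$ with $\bm k\ne0$. Coherent states are never orthogonal, so all these eigenstates belong to one level, and $\mathcal Z$ is finite if that level is finitely degenerate.

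Let $H$ have degree at most four, and let $\mathcal Z$ be finite and nonempty. After a displacement and a unitary mixing of modes, $\mathcal Z$ contains the origin and spans the first $d$ coordinates. For $|\bm k|=3$ the polynomial $h_{\bm k}$ is affine and vanishes on $\mathcal Z$, hence on its span. So $H$ has no term $(a^\dag)^{\bm k}a_i$ with $|\bm k|=3$ and $i\le d$. By Hermiticity it has no term $a_i^\dag a^{\bm k}$ either. Among the equations defining $\mathcal Z$ in $\mathbb C^d$, only the $M-d$ coefficients of $a_i^\dag$ with $i>d$ can therefore be cubic. All others are at most quadratic.

Order the equations by decreasing degree, and add to each of the first $d$, in turn, a generic linear combination of the later ones. Each new equation cuts every positive-dimensional component left by its predecessors, since otherwise that component would lie in $\mathcal Z$. These $d$ equations thus have finitely many solutions, which include $\mathcal Z$. With $c=\min(d,M-d)$, B\'ezout's theorem gives
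\begin{equation}\label{bezout}
|\mathcal Z|\le3^c2^{d-c}\le2^{d+c}\le2^M .
\end{equation}

The chain \eqref{H} attains this bound when $n=2^M$. For general $n$ we adapt the binary construction of cyclic symmetries in Ref.~[\onlinecite{Ivanov2012}], placing the pump so that no amplitude can vanish. Take $M=\lceil\log_2n\rceil$ and $m_j=\lfloor(n-1)/2^{M-j}\rfloor$. Then $m_1=1$, $m_M=n-1$, and $m_{j+1}=2m_j+c_j$ with $c_j\in\{0,1\}$. Let $H=K\sum_jL_j^\dag L_j$ with
\begin{align}\label{minimal}
L_j&=\begin{cases}a_j^2-s\,a_{j+1},&c_j=0,\\ a_j^2-a_Ma_{j+1},&c_j=1,\end{cases}\qquad j<M,\nonumber\\
L_M&=a_1a_M-s^2 .
\end{align}
In the laboratory frame the four-wave couplings with $c_j=1$ are modulated at the pump frequency, since $m_M+m_{j+1}-2m_j=n$. Modulo the $L_j$, the variables $x_j=a_j/s$ satisfy $x_1x_M=1$ and $x_{j+1}=x_j^2x_1^{c_j}$. Hence $x_j=x_1^{m_j}$ and $x_1^n=1$. The proof of (A) now applies unchanged and gives the states \eqref{states}, which completes (D).

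A single mode cannot achieve this at low order. Suppose $H=\sum_{k\le k_0}a^{\dag k}h_k(a)$, with $h_{k_0}\ne0$, has exactly $n$ coherent eigenstates. Then $k_0\ge1$ and $h_{k_0}$ has $n$ roots, so its degree is at least $n$. Hermiticity forces $k_0\ge n$, and $H$ has degree at least $2n$. A single mode also needs of order $n^2$ photons to resolve $n$ coherent states on a circle. In the chain, Eqs.~\eqref{gap} and \eqref{overlap} require only $Ms^2=O(\log n\,\log\log n)$ photons in total.

Some comments on the scope of these results are in order. (i) They concern the rotating-wave Hamiltonians \eqref{H} and \eqref{minimal}. We have not designed a circuit layout, and the span of mode frequencies will limit $n$ in practice. (ii) Exact degeneracy needs the stated detunings and the absence of stray couplings. A stray polynomial term that respects the $n$-fold symmetry has equal diagonal elements in the states \eqref{states}, so to first order it splits them only through their overlaps. (iii) Statement (C) is local and quasiclassical. It does not exclude other attractors or give switching rates. (iv) Statements (B) and (C) are proved for the chain \eqref{H}, which has at most twice the minimum number of modes, and we have not evaluated their constants $C_\eta$ and $C$.

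In conclusion, three- and four-wave mixing with a single pump tone suffice for period multiplication of any order. The $n$ phase states can be exactly degenerate coherent states, and $\lceil\log_2n\rceil$ modes are necessary and sufficient for this. With at most twice as many modes, neither the ratio of gap to pump amplitude nor the pump amplitude needed for stable oscillations deteriorates with $n$. Many-component cat states can thus be confined by interactions of the same order as those used in the Kerr-cat qubit.

\end{document}
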